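\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\numberwithin{equation}{section}

\begin{document}
\title[Control of eigenfunctions with potentials of finite mass]{Control of eigenfunctions on Anosov surfaces with potentials of finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyatlov, Jin and Nonnenmacher proved that on a closed Anosov surface every Laplace eigenfunction keeps a fixed part of its $L^2$ norm in any given nonempty open set. We solve the corresponding problem for $H_V=-\Delta_g+V$ with $V$ in the scaling-critical class of finite measures. First, we prove the lower bound, with the same logarithmic quasimode error, whenever the negative part of $V$ is in the Kato class. For $V\ge0$ the constant depends on $V$ only through its total mass. Second, we show that the Schr\"odinger equation is observable from every open set in every time, with the same uniformity. Both results fail for a nonnegative potential that lies in $L^p$ for all $p<1$. Potentials of bounded mass are not uniformly small at high frequency, and the proof is not perturbative. It uses a Green's function that is absorbed in the open set within logarithmic time, a blow-up at the scale of the wavelength, and a Rellich type theorem in the plane.
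\end{abstract}
\maketitle

We study lower bounds for the eigenfunctions of Schr\"odinger operators $H_V=-\Delta_g+V$ on a compact connected oriented surface $(M,g)$ without boundary. Throughout, the geodesic flow is Anosov, as it is when the curvature is negative, and $\omega\subset M$ is a fixed nonempty open set. In two dimensions the scaling $V\mapsto\la^2V(\la\,\cdot)$ preserves total mass, so the critical potentials are the integrable functions and, more generally, the finite measures. Let $m>0$, and let $\kappa\ge0$ be a function with $\kappa(r)\to0$ as $r\to0$. We denote by $\mathcal V(m,\kappa)$ the set of real measures $V=V_+-V_-$ on $M$ that do not charge sets of capacity zero and satisfy
\[
|V|(M)\le m,\qquad \sup_{x\in M}\int_{d_g(x,y)<r}\log\frac1{d_g(x,y)}\,dV_-(y)\le\kappa(r),\quad 0<r\le\tfrac12 .
\]
The second condition says that $V_-$ is in the Kato class. Every $V\ge0$ with $\|V\|_{L^1}\le m$ belongs to $\mathcal V(m,0)$. Singular measures, such as $\delta$-interactions on smooth curves, are allowed as well.

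We recall some standard facts (see \cite{AS}, \cite{SV}). Functions in $H^1(M)$ are identified with their quasi-continuous representatives, so a bound that holds almost everywhere on an open set also holds $|V|$-almost everywhere there. There is a $\Lambda_0=\Lambda_0(M,m,\kappa)$ such that
\begin{equation}\label{form}
\int|u|^2\,dV_-\le\tfrac12\|\nabla u\|_2^2+\Lambda_0\|u\|_2^2,\qquad V\in\mathcal V(m,\kappa).
\end{equation}
The operator $H_V$ is defined by the closed form $\|\nabla u\|_2^2+\int|u|^2dV$ on $H^1(M)\cap L^2(V_+)$. Its spectrum is discrete, and $\Dom(H_V)\subset L^\infty(M)$.

When $V=0$ and the curvature is constant, Dyatlov and Jin \cite{DJ} proved that
\begin{equation}\label{lower}
\|u\|_{L^2(M)}\le C\|u\|_{L^2(\omega)}
\end{equation}
for all eigenfunctions $u$, and Jin \cite{Jin} deduced that the Schr\"odinger equation is observable from $\omega$. Dyatlov, Jin and Nonnenmacher \cite{DJN} extended both results to Anosov surfaces. They proved that for large $\la$
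\begin{equation}\label{djn}
\|v\|_2\le C\|v\|_{L^2(\omega)}+C\,\frac{\log\la}{\la}\,\|(\Delta_g+\la^2)v\|_2,\qquad v\in H^2(M).
\end{equation}
This is \cite[Theorem 2]{DJN}, applied to a symbol supported over $\omega$.

A bounded potential can be put into the last term of \eqref{djn}. For unbounded potentials, observability was proved by Bourgain, Burq and Zworski \cite{BBZ} on flat $2$-tori with $V\in L^2$. Recent preprints of Wu, Zhang and Zhou \cite{WZZ1}, \cite{WZZ2} study observability on compact hyperbolic surfaces with rough and singular potentials, by way of spectral cluster estimates. In the Kato class, upper bounds for eigenfunctions were obtained by Blair, Sire and Sogge \cite{BSS}, and with logarithmic gains by Blair, Huang, Sire and Sogge \cite{BHSS}.

At the critical regularity there are three difficulties. A nonnegative $V\in L^1$ need not be form bounded relative to $-\Delta_g$. Unique continuation, which \eqref{lower} requires, fails for some $L^1$ potentials that change sign, by an example of Kenig and Nadirashvili \cite{KN}. Finally, the potential $\la^2\mathbf 1_{B(x,1/\la)}$ has bounded mass, but at frequency $\la$ it rescales to a fixed scatterer in the plane. So on bounded subsets of $L^1$ there is no small parameter with which to treat $Vu$ as an error term. Our first result shows that \eqref{djn} survives nevertheless.

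\begin{theorem}\label{thm1}
There is a constant $C=C(M,g,\omega,m,\kappa)$ such that for all $V\in\mathcal V(m,\kappa)$, $E\in\R$ and $u\in\Dom(H_V)$, with $\la=2+|E|^{1/2}$,
\begin{equation}\label{main}
\|u\|_2+\Big(\frac{\log\la}{\la}\Big)^{1/2}\|u\|_\infty\le C\|u\|_{L^2(\omega)}+C\,\frac{\log\la}{\la}\,\|(H_V-E)u\|_2 .
\end{equation}
\end{theorem}

So \eqref{lower} holds, with a single constant, for all eigenfunctions of all the operators $H_V$ with $V\ge0$ and $\int V\le m$. B\'erard's bound \cite{Be} for the sup-norm holds with the same uniformity.

\begin{theorem}\label{thm2}
For every $\tau>0$ there is a constant $C=C(M,g,\omega,m,\kappa,\tau)$ such that for all $V\in\mathcal V(m,\kappa)$ and $u_0\in L^2(M)$
\begin{equation}\label{obs}
\|u_0\|_2^2\le C\int_0^\tau\|e^{-itH_V}u_0\|_{L^2(\omega)}^2\,dt .
\end{equation}
\end{theorem}

By duality, the Schr\"odinger equation is exactly controllable from $\omega$ in any time, at a cost that is bounded on $\mathcal V(m,\kappa)$. To the best of our knowledge, both theorems are new for a single nonnegative $V\in L^1$ outside the Kato class, and the dependence on the mass alone is new even for smooth $V\ge0$. The constants come from compactness arguments and are not explicit.

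The example in \cite{KN} shows that some condition on $V_-$ is needed, although we do not claim that the Kato condition is the weakest possible. For nonnegative potentials the exponent $1$ is sharp. The following example is a variant of a construction of Duyckaerts \cite{Du}.

\begin{proposition}\label{sharp}
Let $x_0\notin\overline\omega$. There is a function $V\ge0$, locally bounded away from $x_0$ and lying in $L^p(M)$ for every $p<1$, for which \eqref{main} and \eqref{obs} fail for all $C$ and $\tau$.
\end{proposition}

Our strategy is to show that a quasimode that is small on $\omega$ is also small in $L^\infty$, on the scale of B\'erard's bound. The measure $uV$ can then be absorbed in \eqref{djn}. To this end we modify the Hadamard parametrix on the universal cover, which was used in \cite{Be}, by switching it off along each geodesic while that geodesic is in $\omega$. Most geodesics from a point spend a fixed fraction of their time in $\omega$, so almost all of the resulting error is supported there. Testing against this function and its conjugate, we find that a blow-up limit at a maximum point of $|u|$ is both outgoing and incoming. A uniqueness theorem in the plane then forces the limit to vanish. The principle that a large value at a point forces mass along the geodesics through that point is due to Galkowski \cite{Ga} and Canzani and Galkowski \cite{CG}. The equidistribution of Lagrangian states up to logarithmic times was proved by Schubert \cite{Sc}. Our uniqueness theorem follows the Carleman method of Ionescu and Jerison \cite{IJ} and Koch and Tataru \cite{KT} for positive eigenvalues, in the $L^1$ setting that Sawyer \cite{Sa} used for unique continuation.

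Section 1 derives Theorem \ref{thm1} from Lemmas \ref{green}, \ref{rellich} and \ref{sub}. The first two of these are proved in Sections 2 and 3. Section 4 contains the proofs of Theorem \ref{thm2} and Proposition \ref{sharp}. Lemma \ref{sub} and two lemmas used in Section 2 are proved in the Appendix. We write $A\ls B$ if $A\le CB$ with $C$ independent of $\la$, $u$, $x$ and $V\in\mathcal V(m,\kappa)$. Geodesic balls are denoted by $B(x,r)$ and Euclidean discs by $D(z,r)$.

\section{Proof of Theorem \ref{thm1}}
For large $\la$ put
\[
\sigma=(\la/\log\la)^{1/2}.
\]
Let $F(r)=\frac i4H^{(1)}_0(r)$. Then $F(|z|)$ and its conjugate are fundamental solutions of $-\Delta-1$ in $\R^2$. The function $F$ has a logarithmic singularity at $0$, and for a constant $c_*$
\begin{equation}\label{hankel}
F(r)=c_*r^{-1/2}e^{ir}+O(r^{-3/2}),\quad F'(r)=ic_*r^{-1/2}e^{ir}+O(r^{-3/2}),\quad r\ge1 .
\end{equation}
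We write $F*\nu(z)=\int F(|z-z'|)\,d\nu(z')$. For a function $\psi$ in the plane, $\av\psi\delta(z)$ denotes the mean of $|\psi|$ over $D(z,\delta)$. The theorem rests on the following two lemmas.

\begin{lemma}[Absorbed Green's function]\label{green}
There is a function $\eps(\la)\to0$ with the following property. For large $\la$ and every $x\in M$ there are $\phi_x,e_x,e'_x\in L^2(M)$, depending continuously on $x$, such that
\begin{gather}
(-\Delta_g-\la^2)\phi_x=\delta_x+e_x+e'_x,\qquad \operatorname{supp}e_x\subset\omega,\label{g1}\\
\|\phi_x\|_2\ls\sigma^{-1},\qquad\|e_x\|_2\ls\sigma,\qquad\|e'_x\|_2\le\eps(\la)\sigma,\label{g2}\\
|\phi_x(y)-F(\la d_g(x,y))|\ls\la^{-1/4},\qquad y\ne x.\label{g3}
\end{gather}
\end{lemma}

\begin{lemma}[Uniqueness in the plane]\label{rellich}
Let $\nu$ be a finite complex measure and $\mu$ a finite positive measure on $\R^2$. Let $\psi\in L^\infty\cap H^1_{loc}$ satisfy $\psi=F*\nu=\overline F*\nu$. Suppose that for some $R_0\ge0$ and $\delta_0>0$
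\begin{equation}\label{dom}
|\nu|\le\av\psi\delta\,\mu\quad\text{on }\{|z|>R_0\},\qquad\text{for every }0<\delta\le\delta_0 .
\end{equation}
Then $\psi=0$ almost everywhere on $\{|z|>R_0\}$.
\end{lemma}

Their proofs are given later. We also need a version of the subsolution estimate of Aizenman and Simon \cite{AS}. It is here that the sign of $V_+$ is used.

\begin{lemma}[Subsolution estimate]\label{sub}
There is a $c_0=c_0(M,g,\kappa)>0$ such that if $\la\ge1$, $|E|\le\la^2$ and $0<\delta\le c_0/\la$, then for $u\in\Dom(H_V)$ and $x\in M$
\begin{equation}\label{subs}
\|u\|_{L^\infty(B(x,\delta/2))}\ls\delta^{-2}\int_{B(x,\delta)}|u|+\delta\,\|(H_V-E)u\|_2 .
\end{equation}
\end{lemma}

We shall twice pass to a limit in \eqref{subs}, as follows. Suppose that we work in planar coordinates in which the metrics, possibly rescaled, are uniformly comparable to the Euclidean one. Let $\psi_k$ satisfy \eqref{subs} with the last term tending to zero. Assume that $\psi_k\to\psi$ in $L^1_{loc}$, and that $|V_k|\to\mu$ and $-\psi_kV_k\to\nu$ vaguely. For a small fixed $c>0$, every small $\delta$ and every $z_0$,
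\[
\limsup_{k\to\infty}\|\psi_k\|_{L^\infty(D(z_0,c\delta))}\ls\av\psi{\delta/2}(z_0)\le4\inf_{D(z_0,c\delta)}\av\psi\delta .
\]
Hence, with constants independent of $\delta$,
\begin{equation}\label{limit}
|\psi|\ls\av\psi\delta\quad\text{a.e.},\qquad|\nu|\ls\av\psi\delta\,\mu .
\end{equation}

\noindent\textbf{1. High-frequency, the $L^\infty$ bound.}
Let $E=\la^2$ with $\la$ large. This changes the $\la$ of the theorem by $2$, which is harmless. Put $f=(H_V-\la^2)u$ and
\[
\mathcal E=\sigma\|u\|_{L^2(\omega)}+\eps(\la)\sigma\|u\|_2+\sigma^{-1}\|f\|_2 .
\]
We claim that
\begin{equation}\label{sup}
\|u\|_\infty\ls\mathcal E\qquad\text{for all sufficiently large }\la,
\end{equation}
where the threshold is uniform on $\mathcal V(m,\kappa)$.

For smooth $\eta$ let $\phi_\eta=\int\eta(x)\phi_x\,dx$. By \eqref{g1} this function is in $H^2(M)$, so it is continuous and belongs to the form domain. Testing the equation for $u$ against $\phi_\eta$, and using \eqref{g1} and \eqref{g2}, we get
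\begin{equation}\label{test}
\Big|\int\eta u+\int\phi_\eta\,u\,dV\Big|\ls\|\eta\|_1\,\mathcal E .
\end{equation}
The same bound holds if $\phi_x$ is replaced by $\overline{\phi_x}$ in the definition of $\phi_\eta$.

Suppose that \eqref{sup} fails. Then there are $\la_k\to\infty$, $V_k\in\mathcal V(m,\kappa)$ and $u_k$ with $\|u_k\|_\infty=1$ and $\mathcal E_k\to0$. In particular $\la_k^{-1}\|f_k\|_2\to0$. Choose $x_k$ with $\|u_k\|_{L^\infty(B(x_k,c_0/2\la_k))}=1$, and use the coordinates $z\mapsto\exp_{x_k}(z/\la_k)$ within the injectivity radius. Write $\psi_k(z)$ for $u_k$ in these coordinates, and transport the measures $V_k$ without changing their mass. The metrics $\la_k^2g$ converge locally to the Euclidean metric.

Let $\chi$ be a real cutoff to $B(x_k,R/\la_k)$ at that scale. Testing the equation against $\chi^2\overline{u_k}$ gives
\[
\int\chi^2|\nabla u_k|^2\ls\int\big(|\nabla\chi|^2+\la_k^2\chi^2\big)+m+R\la_k^{-1}\|f_k\|_2 .
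\]
So $\psi_k$ is bounded in $H^1_{loc}(\R^2)$. After passing to a subsequence, $\psi_k\to\psi$ in $L^2_{loc}$, where $\psi\in L^\infty\cap H^1_{loc}$, and $|V_k|\to\mu$ and $-\psi_kV_k\to\nu$ vaguely. The measures $\mu$ and $\nu$ are finite. By \eqref{subs} with $\delta=c_0/\la_k$ we have $\psi\ne0$, and \eqref{limit} holds on $\R^2$.

Now fix $\eta\in C_0^\infty(\R^2)$, and apply \eqref{test} to the function $\eta_k$ that equals $\la_k^2\eta(z)$ in our coordinates. By \eqref{g3}, $\phi_{\eta_k}\to F*\eta$ locally uniformly in $z$, and
\[
|\phi_{\eta_k}(y)|\le C_\eta\big(1+\la_kd_g(x_k,y)\big)^{-1/2}+C_\eta\la_k^{-1/4},\qquad y\in M .
\]
The part of $V_k$ outside $B(x_k,R/\la_k)$ therefore contributes $O(mR^{-1/2})+o(1)$ to \eqref{test}. Letting $k\to\infty$ and then $R\to\infty$, we find
\[
\int\eta\psi\,dz=\int F*\eta\,d\nu .
\]
So $\psi=F*\nu$. Using $\overline{\phi_x}$ instead gives $\psi=\overline F*\nu$. Lemma \ref{rellich}, with $R_0=0$ and a multiple of $\mu$, shows that $\psi=0$. This contradiction proves \eqref{sup}.

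\medskip
\noindent\textbf{2. High-frequency, the $L^2$ bound.}
Let
\[
v=u+\int\phi_x\,u(x)\,dV(x).
\]
Since $(-\Delta_g-\la^2)u=f-uV$, we see from \eqref{g1} that
\[
(-\Delta_g-\la^2)v=f+\int(e_x+e'_x)\,u(x)\,dV(x).
\]
Thus $v\in H^2(M)$, and by \eqref{g2}
\[
\|u-v\|_2\ls\sigma^{-1}\|u\|_\infty,\qquad\|(\Delta_g+\la^2)v\|_2\ls\|f\|_2+\sigma\|u\|_\infty .
\]
We apply \eqref{djn} to $v$ and then use \eqref{sup}. This gives
\[
\|u\|_2+\sigma^{-1}\|u\|_\infty\ls\|u\|_{L^2(\omega)}+\sigma^{-2}\|f\|_2+\eps(\la)\|u\|_2 .
\]
For large $\la$ the last term can be absorbed. So \eqref{main} holds for $E\ge\Lambda_1$, with $\Lambda_1$ uniform on $\mathcal V(m,\kappa)$.

\medskip
\noindent\textbf{3. Low-frequency ($E\le\Lambda_1$).}
Here $\la=2+|E|^{1/2}$ and $f=(H_V-E)u$. Lemma \ref{sub} gives
\begin{equation}\label{rough}
\|u\|_\infty\ls\la\|u\|_2+\la^{-1}\|f\|_2 .
\end{equation}
If $E\le-2\Lambda_0-1$, then $\|u\|_2\ls\la^{-2}\|f\|_2$ by \eqref{form}, and \eqref{main} follows. For $E$ in the remaining bounded interval it is enough, by \eqref{rough}, to prove
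\[
\|u\|_2\ls\|u\|_{L^2(\omega)}+\|f\|_2 .
\]

If this fails, there are $V_k$, $E_k\to E$ and $u_k$ with $\|u_k\|_2=1$ and $\|u_k\|_{L^2(\omega)}+\|f_k\|_2\to0$. By \eqref{form} and \eqref{rough}, $u_k$ is bounded in $H^1\cap L^\infty$. Along a subsequence $u_k\to u$ in $L^2$, while $|V_k|\to\mu_0$ and $-u_kV_k\to\nu_0$ weakly. Then $u\in H^1\cap L^\infty$, $\|u\|_2=1$, $u=0$ on $\omega$, and
\[
(-\Delta_g-E)u=\nu_0 .
\]

Let $Z$ be the largest open set on which $u$ vanishes. Since $\emptyset\ne Z\ne M$ and $M$ is connected, there is an isothermal coordinate $\zeta$, defined for $|\zeta|<4$, such that $\{|\zeta|<1\}\subset Z$ and the circle $|\zeta|=1$ meets $\partial Z$. Choose a smooth $\chi$ supported in $|\zeta|<3$ and equal to $1$ near $|\zeta|\le2$. In the coordinate $z=1/\zeta$, which is again isothermal, let $\psi=\chi u$, extended by zero to $\R^2$.

The function $\psi$ is supported in $\frac13\le|z|\le1$, and $\nu=(-\Delta-1)\psi$ is a finite measure. Because the support is compact, $\psi=F*\nu=\overline F*\nu$. On $\frac12<|z|\le1$ the conformal invariance of the Laplacian and \eqref{limit} give, for all small $\delta$,
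\[
|\nu|\ls|\psi|\,dz+|\nu_0|\ls\av\psi\delta\,(dz+\mu_0),
\]
and $\nu=0$ for $|z|>1$. By Lemma \ref{rellich}, $\psi=0$ for $|z|>\frac12$. So $\{|\zeta|<2\}\subset Z$, a contradiction. This proves Theorem \ref{thm1}, given the three lemmas.

\section{Proof of Lemma \ref{green}}
Let $\pi:\tilde M\to M$ be the universal cover, and let $\tilde x$ be a lift of $x$. There are no conjugate points \cite{Kl}, so $\exp_{\tilde x}$ is a diffeomorphism. Let $(r,\theta)$ be polar coordinates centered at $\tilde x$, and write the area element as $j\,dr\,d\theta$. The function $\Theta=j/r$ is smooth and positive, and $\Theta=1+O(r^2)$ near $\tilde x$. Also $j\gtrsim1$ for $r\ge1$, see \cite{Eb}.

Together with Gronwall's inequality, this lower bound gives the following estimates for $T\ge1$, uniformly in $x$ (compare \cite{Be}). In the region $r\le3T$, any fixed number of derivatives of $\exp_{\tilde x}$, of its inverse and of $\Theta^{\pm1/2}$ are $O(e^{CT})$. Moreover, each point of $M$ has $O(e^{CT})$ lifts in this region. We take
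\[
T=c_1\log\la,
\]
with $c_1>0$ so small that each of the finitely many factors $e^{CT}$ below is at most $\la^{1/10}$. For a compactly supported function $h$ on $\tilde M$, let $\Sigma h(y)=\sum_{\pi\tilde y=y}h(\tilde y)$.

Fix $a\in C_0^\infty(\omega)$ with $a\ge0$ and mean value $4$ over $M$. We use the same letter for its lift, and put
\[
s(r,\theta)=\int_0^ra(\exp_{\tilde x}(t\theta))\,dt .
\]
We need two lemmas, which are proved in the Appendix.

\begin{lemma}[Most rays visit $\omega$]\label{ergodic}
Let $\mathcal B_x=\{\theta:s(T/2,\theta)<T\}$. Then $\sup_x|\mathcal B_x|\to0$ as $T\to\infty$.
\end{lemma}

\begin{lemma}[Orthogonality of the sheets]\label{orth}
Let $A$ be supported in $1\le r\le T$, with $\|A\|_{C^1}=O(e^{CT})$. Then
\[
\big\|\Sigma(e^{i\la r}j^{-1/2}A)\big\|_{L^2(M)}^2=\iint|A|^2\,dr\,d\theta+O(\la^{-1/10}).
\]
\end{lemma}

Choose a smooth $\rho$ with $0\le\rho\le1$, $\rho=1$ on $(-\infty,\frac12]$ and $\rho=0$ on $[1,\infty)$. Define
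\[
\alpha=\rho(s/T)\rho(r/T),\qquad\tilde\phi=F(\la r)\,\Theta^{-1/2}\alpha,\qquad\phi_x=\Sigma\tilde\phi .
\]
For large $\la$ we have $\alpha=1$ when $r\le2$, and $\|\alpha\|_{C^2}=O(e^{CT})$. The Laplacian of a radial function $h(r)$ is $h''+(r^{-1}+\partial_r\Theta/\Theta)h'$. Hence
\[
(-\Delta_{\tilde g}-\la^2)\tilde\phi=\delta_{\tilde x}-2\la F'(\la r)\Theta^{-1/2}\partial_r\alpha-F(\la r)\Delta_{\tilde g}(\Theta^{-1/2}\alpha).
\]
We have $\partial_r\alpha=A_1+A_2$, where
\[
A_1=T^{-1}a\,\rho'(s/T)\rho(r/T),\qquad A_2=T^{-1}\rho(s/T)\rho'(r/T).
\]
So by \eqref{hankel}
\[
(-\Delta_{\tilde g}-\la^2)\tilde\phi=\delta_{\tilde x}-2ic_*\la^{1/2}e^{i\la r}j^{-1/2}(A_1+A_2)+h,
\]
where $h$ is supported in $r\le T$ and $\|\Sigma h\|_2\ls\la^{-1/2}e^{CT}$. We set
\[
e_x=-2ic_*\la^{1/2}\Sigma(e^{i\la r}j^{-1/2}A_1),\qquad e'_x=-2ic_*\la^{1/2}\Sigma(e^{i\la r}j^{-1/2}A_2)+\Sigma h .
\]
Then \eqref{g1} holds, because $A_1$ contains the factor $a$. None of these functions depends on the choice of $\tilde x$, and they are continuous in $x$ with values in $L^2(M)$.

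Next we prove \eqref{g2}. If $A_2(r,\theta)\ne0$, then $r\ge T/2$ and $s(r,\theta)<T$, so $\theta\in\mathcal B_x$. Thus
\[
\iint|A_1|^2\,dr\,d\theta\ls T^{-1},\qquad\iint|A_2|^2\,dr\,d\theta\ls T^{-1}|\mathcal B_x| .
\]
Lemma \ref{orth} gives
\[
\|e_x\|_2^2\ls\la/T,\qquad\|e'_x\|_2^2\ls\la\big(T^{-1}|\mathcal B_x|+\la^{-1/10}\big).
\]
By Lemma \ref{ergodic}, these are the last two bounds in \eqref{g2}. For the first one, split $\tilde\phi$ with the cutoff $\rho(r/2)$. The part in $r\le2$ contributes $O(\la^{-1/2})$ to $\|\phi_x\|_2$. The other part is
\[
c_*\la^{-1/2}e^{i\la r}j^{-1/2}\alpha\,(1-\rho(r/2))+O(\la^{-3/2}),
\]
and by Lemma \ref{orth} it contributes $O((T/\la)^{1/2})$.

It remains to check \eqref{g3}. Let $0<r_M\le1$ be less than the injectivity radius. The lifts of $y$ with $r\ge r_M$ contribute $O(\la^{-1/2}e^{CT})$ to $\phi_x(y)$. If $d_g(x,y)\ge r_M$, there are no other lifts, and $F(\la d_g(x,y))=O(\la^{-1/2})$. Otherwise there is exactly one more lift, and it has $r=d_g(x,y)$. Its contribution is $F(\la r)(1+O(r^2))=F(\la r)+O(\la^{-1/2})$. This proves Lemma \ref{green}.

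\section{Proof of Lemma \ref{rellich}}
Let $N\in\{\frac32,\frac52,\dots\}$. For $s>0$ put
\[
q(s)=(N^2-s^2)_+^{1/2},\qquad w(s)=\exp\Big(-\int_s^\infty q(t)\,\frac{dt}t\Big),\qquad I=\int w(|z|)\,d|\nu|(z).
\]
The weight $w$ is nondecreasing and bounded by $1$. A dot will denote the operator $s\,\frac d{ds}$, so that $\dot w=qw$. With $c=\min(\delta_0,\frac18)$, let $\delta(z)=c|z|/\max(N,|z|)$. We shall prove the Carleman estimate
\begin{equation}\label{carl}
w(|z|)\,\av\psi{\delta(z)}(z)\le C_0I,\qquad z\ne0,
\end{equation}
with $C_0$ independent of $N$.

We first show that \eqref{carl} implies the lemma. Let $R\in[0,\infty]$ be the least number such that $\psi=0$ a.e.\ on $|z|>R$, and suppose that $R>R_0$. If $|z|\ge R$, then $\psi$ vanishes on at least half of $D(z,\delta)$. By Poincar\'e's inequality,
\[
\av\psi\delta(z)^2\ls\int_{D(z,\delta)}|\nabla\psi|^2\to0\qquad\text{as }\delta\to0 .
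\]
Since $\av\psi\delta$ is continuous in $\delta$, \eqref{dom} says that $|\nu|\le(\inf_{\delta\le\delta_0}\av\psi\delta)\,\mu$ on $|z|>R_0$. So $|\nu|(\{|z|\ge R\})=0$.

Choose $R'\in(R_0,R)$ with $C_0\,\mu(\{R'<|z|<R\})\le\frac12$. Then \eqref{dom} and \eqref{carl} give $I\le w(R')\|\nu\|+\frac12I$. As $I$ is finite, we obtain
\[
\av\psi{\delta(z)}(z)\le2C_0\|\nu\|\,\frac{w(R')}{w(|z|)} .
\]
Fix a Lebesgue point $z$ with $|z|>R'$, and let $N\to\infty$. The right side tends to $0$, and the left side tends to $|\psi(z)|$. So $\psi=0$ a.e.\ on $|z|>R'$, contrary to the choice of $R$.

To prove \eqref{carl}, let $b_\ell(r)$, $\ell\in\mathbb Z$, be the Fourier coefficients of $\psi$ on the circle of radius $r$. Put $L=\max(N,r)$. We claim that
\begin{equation}\label{modes}
w(r)|b_\ell(r)|\ls|\ell^2-L^2|^{-1/2}I .
\end{equation}
Write $J=J_{|\ell|}$, $Y=Y_{|\ell|}$ and $H=J+iY$. These Bessel functions solve $\ddot U=(\ell^2-s^2)U$, and $J\dot Y-\dot JY=2/\pi$. By the addition theorem, with $s=|z'|$,
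\begin{equation}\label{add}
b_\ell(r)=\frac i4\int J(\min(r,s))\,H(\max(r,s))\,e^{-i\ell\arg z'}\,d\nu(z').
\end{equation}
Since $F-\overline F=\frac i2J_0$, we have $J_0*\nu=0$. So $\hat\nu$ vanishes on the unit circle, and therefore
\begin{equation}\label{norad}
\int J(s)\,e^{-i\ell\arg z'}\,d\nu(z')=0 .
\end{equation}
The bounds below depend only on $|\ell|$, so we take $\ell\ge0$.

\medskip
\noindent\textbf{1. Low angular frequency ($\ell<L$).}
Subtracting $\frac i4H(r)$ times \eqref{norad} from \eqref{add}, we get
\[
b_\ell(r)=-\frac1{2\pi}\int_{s>r}U(s)\,e^{-i\ell\arg z'}\,d\nu(z'),\qquad U(s)=\frac\pi2\big(J(r)Y(s)-Y(r)J(s)\big).
\]
Here $U(r)=0$ and $\dot U(r)=1$. It suffices to show that
\begin{equation}\label{volt}
|U(s)|\le\frac{w(s)}{w(r)}\,(L^2-\ell^2)^{-1/2},\qquad s\ge r .
\end{equation}

Suppose first that $r<N$, so that $L=N$. On $[r,N]$ let
\[
\beta^2=N^2-\min(s,\ell)^2,\qquad G=\dot U^2+\beta^2U^2 .
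\]
The function $\beta$ is nonincreasing, $\beta\ge q$, and $0\le\ell^2-s^2+\beta^2\le2q^2$. Hence
\[
\dot G\le2|U\dot U|\,(\ell^2-s^2+\beta^2)\le2q^2G/\beta\le2qG .
\]
So $G(s)\le w(s)^2/w(r)^2$. Since $\beta^2\ge N^2-\ell^2$, this gives \eqref{volt} on $[r,N]$.

On $[L,\infty)$ the function $U^2+\dot U^2/(s^2-\ell^2)$ is nonincreasing, by the differential equation, and $w=1$. At $s=L$ this function equals $G(N)/(L^2-\ell^2)$ if $r<N$, and $1/(L^2-\ell^2)$ if $r\ge N$. This gives \eqref{volt} in the remaining range.

\medskip
\noindent\textbf{2. High angular frequency ($\ell>L$).}
On $(0,\ell]$ both $J$ and $\dot J$ are positive. The function $\dot J^2-(\ell^2-s^2)J^2$ vanishes at $0$, and its dot derivative is $2s^2J^2\ge0$. So on this interval
\[
\dot J/J\ge(\ell^2-s^2)^{1/2}\ge q,
\]
and in particular $J/w$ is nondecreasing. By Nicholson's formula, $|H|$ is decreasing on $(0,\infty)$, see \cite[\S13.73]{Wa}. Thus $\operatorname{Re}(\dot H/H)\le0$, and the Wronskian relation gives
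\[
|J(r)H(r)|=\frac{2/\pi}{|\dot H/H-\dot J/J|(r)}\le\frac2\pi(\ell^2-L^2)^{-1/2}.
\]
For $s\le r$ we use the monotonicity of $J/w$. For $s\ge r$ we use that of $|H|$ and of $w$. In both cases
\[
|J(\min(r,s))H(\max(r,s))|\le\frac{w(s)}{w(r)}\,|J(r)H(r)| .
\]
Now \eqref{modes} follows from \eqref{add}.

\medskip
\noindent\textbf{3. Summation.}
Fix $z\ne0$, and let $r_0=|z|$, $L_0=\max(N,r_0)$ and $\delta=\delta(z)$. The disc $D(z,\delta)$ lies in a polar rectangle of comparable area, with $|r-r_0|\le\delta$ and angular width $4c/L_0$. On this rectangle $|L-L_0|\le c$. Also $w(r)$ is comparable to $w(r_0)$, because $q\le L_0$.

For the frequencies $|\ell|\le2L_0$ we use the triangle inequality and
\[
\sum_{|\ell|\le2L_0}|\ell^2-L^2|^{-1/2}\ls1+\operatorname{dist}(L,\mathbb Z)^{-1/2}.
\]
The right side has bounded mean over $|r-r_0|\le\delta$. Indeed, either $L=N$ is a half-integer throughout this interval, or $r_0\ge N-c$ and then $\delta\ge c/2$.

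By \eqref{modes} and Parseval's identity, the sum of the frequencies $|\ell|>2L_0$ has $L^2(d\theta)$ norm $O(L_0^{-1/2}I/w(r_0))$ on each circle. By the Cauchy--Schwarz inequality, the mean of its absolute value over an arc of width $4c/L_0$ is $O(I/w(r_0))$. This proves \eqref{carl}, and with it Lemma \ref{rellich}.

\section{Observability}
In this section we prove Theorem \ref{thm2} and Proposition \ref{sharp}. We pass from the resolvent estimate to observability as in Burq and Zworski \cite{BZ} and Miller \cite{Mi}, and we remove the low eigenvalues by the method of Haraux \cite{Ha}. We give the details because the constants must be uniform in $V$.

\medskip
\noindent\textbf{1. Proof of Theorem \ref{thm2}.}
Write $u(t)=e^{-itH_V}u_0$ and $\mathcal O_\tau(u_0)=\|u\|_{L^2((0,\tau)\times\omega)}$. Let $\chi\in C_0^\infty(\R)$ be real. Apply \eqref{main} to
\[
\int\chi(t)e^{itE}u(t)\,dt=\hat\chi(H_V-E)u_0,
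\]
square, and integrate in $E$. By Plancherel's theorem,
\begin{equation}\label{planch}
\|\chi\|_2^2\|u_0\|_2^2\ls\int\chi(t)^2\|u(t)\|_{L^2(\omega)}^2\,dt+\langle\Phi(H_V)u_0,u_0\rangle,
\end{equation}
where, with $\la_E=2+|E|^{1/2}$,
\[
\Phi(s)=\int\Big(\frac{\log\la_E}{\la_E}\Big)^2|\widehat{\chi'}(s-E)|^2\,dE .
\]
We have $\Phi\ls\|\chi'\|_2^2$. Taking for $\chi$ a sufficiently wide bump, we find a $\tau_0$ such that
\begin{equation}\label{long}
\|u_0\|_2\ls\mathcal O_{\tau_0}(u_0).
\end{equation}
Also $\Phi(s)\to0$ as $s\to\infty$. Taking $\chi\in C_0^\infty(0,\tau/2)$, we find a $\Lambda$ such that
\begin{equation}\label{short}
\|u_0\|_2\ls\mathcal O_{\tau/2}(u_0)\qquad\text{if }u_0=\mathbf 1_{(\Lambda,\infty)}(H_V)u_0 .
\end{equation}
Neither $\tau_0$ nor $\Lambda$ depends on $V\in\mathcal V(m,\kappa)$.

By \eqref{form} and the min-max principle, $H_V$ has at most $N_0$ eigenvalues $E_k\le\Lambda$, where $N_0\ge1$ is independent of $V$. Let $h=\tau/(2N_0)$ and
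\[
p_k(s)=1-\frac1h\int_0^he^{-it(s-E_k)}\,dt .
\]
Then $p_k(E_k)=0$, and $|p_k(s)|\gtrsim1$ for $s\ge\Lambda+1$. By Minkowski's inequality, $\mathcal O_t(p_k(H_V)v)\le2\mathcal O_{t+h}(v)$ for all $v\in L^2$ and $t>0$. Applying \eqref{short} to $\prod_kp_k(H_V)u_0$, we get
\begin{equation}\label{hi}
\|\mathbf 1_{(\Lambda+1,\infty)}(H_V)u_0\|_2\ls\mathcal O_\tau(u_0).
\end{equation}

Let $v_0=\mathbf 1_{[-\Lambda_0,\Lambda+1]}(H_V)u_0$ be the rest of $u_0$. By \eqref{hi}, $\mathcal O_\tau(v_0)\ls\mathcal O_\tau(u_0)$. The function $t\mapsto e^{-itH_V}v_0|_\omega$ is entire with values in $L^2(\omega)$, and its norm is at most $e^{C|t|}\|v_0\|_2$. The two-constants theorem therefore gives a $\vartheta\in(0,1)$, independent of $V$, such that
\[
\mathcal O_{\tau_0}(v_0)\ls\mathcal O_\tau(v_0)^\vartheta\|v_0\|_2^{1-\vartheta}.
\]
By \eqref{long}, $\|v_0\|_2\ls\mathcal O_\tau(v_0)\ls\mathcal O_\tau(u_0)$. Together with \eqref{hi} this proves \eqref{obs}.

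\medskip
\noindent\textbf{2. Proof of Proposition \ref{sharp}.}
Let $d=d_g(x_0,\cdot)$, $r_k=16^{-k}$ and $S_k=\{r_k<d<2r_k\}$. For a large $k_0$ put
\[
V=\sum_{k\ge k_0}k^4r_k^{-2}\,\mathbf 1_{S_k}.
\]
This function is in $L^p$ for every $p<1$, and $H_V$ is again defined by its form. Let $w_k$ be a real normalized ground state of $H_V$ on $B(x_0,2r_k)$ with Dirichlet conditions, and let $E_k$ be its eigenvalue. Since $V=0$ for $r_k/4<d<r_k/2$, we have $E_k\ls r_k^{-2}$.

Let $\varphi=\frac12k^2(d/r_k-1)_+$. Testing the equation against $e^{2\varphi}w_k$ gives
\[
\int|\nabla(e^\varphi w_k)|^2+\int(V-E_k-|\nabla\varphi|^2)e^{2\varphi}w_k^2=0 .
\]
Hence
\[
\int|\nabla(e^\varphi w_k)|^2+\tfrac12k^4r_k^{-2}\int_{S_k}e^{2\varphi}w_k^2\le E_k .
\]
So the $H^1$ norm of $w_k$ on $\{d>\frac32r_k\}$ is $O(r_k^{-1}e^{-k^2/4})$. Multiply $w_k$ by a cutoff at scale $r_k$ that equals $1$ for $d\le\frac32r_k$ and is supported in $d<2r_k$. We obtain $v_k\in\Dom(H_V)$ with
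\[
v_k|_\omega=0,\qquad\|v_k\|_2\to1,\qquad\|(H_V-E_k)v_k\|_2\ls r_k^{-3}e^{-k^2/4}\to0 .
\]
This contradicts \eqref{main}. By Duhamel's formula $e^{-itH_V}v_k-e^{-itE_k}v_k\to0$ in $L^2$, uniformly for $0\le t\le\tau$, so \eqref{obs} fails too.

\section{Appendix: Proof of Lemmas}
We now prove Lemmas \ref{sub}, \ref{ergodic} and \ref{orth}.

\begin{proof}[Proof of Lemma \ref{sub}]
Let $f=(H_V-E)u$. Test the equation against $\chi\bar u\,(|u|^2+t^2)^{-1/2}$, with $\chi\ge0$ smooth, take real parts, and let $t\to0$. The term containing $V_+$ is nonnegative and can be dropped. This gives Kato's inequality. In the charts of a finite isothermal atlas it reads
\[
-\Delta|u|\le\gamma:=|u|V_-+C(\la^2|u|+|f|)\,dz .
\]
Consequently, at every Lebesgue point $z$ and for every small $s$,
\[
|u(z)|\le\av us(z)+\frac1{2\pi}\int_{D(z,s)}\log\frac s{|z-z'|}\,d\gamma(z').
\]
If $s\ls c_0/\la$ and $c_0$ is small, the Kato condition and the Cauchy--Schwarz inequality bound the last term by
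\[
\tfrac18\|u\|_{L^\infty(D(z,s))}+Cs\|f\|_2 .
\]
Let $D$ be a disc of radius comparable to $\delta$ contained in $B(x,\delta)$. For $z\in D$ take $s=s(z)=\frac12\operatorname{dist}(z,\partial D)$. The number $K=\operatorname{ess\,sup}_Ds^2|u|$ is finite, since $u$ is bounded. On $D(z,s(z))$ we have $s\ge s(z)/2$. Therefore
\[
K\le C\int_D|u|+\tfrac12K+C\delta^3\|f\|_2 .
\]
This bounds $u$ on the concentric disc of half the radius. Such smaller discs cover $B(x,\delta/2)$, and \eqref{subs} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ergodic}]
We use Hopf's argument. The geodesic flow is ergodic for the Liouville measure on $SM$, and its weak stable foliation is absolutely continuous, with locally bounded Jacobians \cite{An}. The circles $S_xM$ are transversal to this foliation \cite{Kl}, \cite{Eb}, uniformly in $x$ by compactness. Hence the union $\mathcal U$ of the weak stable discs of a fixed small radius through the points of $\mathcal B_x\subset S_xM$ has Liouville measure $\gtrsim|\mathcal B_x|$.

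The integrals of $a$ over $[0,T/2]$ along two orbits that start on the same disc differ by $O(1)$. So for large $T$, the time average of $a$ over $[0,T/2]$ is less than $3$ at every point of $\mathcal U$. The space average of $a$ is $4$. By the ergodic theorem, the set of points of $SM$ where the time average is less than $3$ has measure tending to $0$, and this set does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{orth}]
Let $h=e^{i\la r}j^{-1/2}A$. Then
\[
\|\Sigma h\|_2^2=\sum_\gamma\int_{\tilde M}h\,\overline{h\circ\gamma^{-1}},
\]
where $\gamma$ runs over the deck transformations. The identity contributes $\iint|A|^2dr\,d\theta$. There are $O(e^{CT})$ other nonzero terms. For each of them the point $x'=\gamma\tilde x$ satisfies $r_M\le d_{\tilde g}(\tilde x,x')\le2T$. With $r'=d_{\tilde g}(x',\cdot)$, the term has the form
\[
\iint e^{i\la(r-r')}A'\,dr\,d\theta .
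\]
Here $A'$ is supported where $1\le r,r'\le T$. On this set the $C^1$ norm of $A'$ and the $C^2$ norm of $r'$ are $O(e^{CT})$.

Let $\beta$ be the angle between $\nabla r$ and $\nabla r'$, so that $\partial_r(r-r')=1-\cos\beta$. Call $\theta$ exceptional if $\beta\le\la^{-1/5}$ at some point $(r,\theta)$ of the support of $A'$. From such a point, follow the geodesics with initial velocities $-\nabla r$ and $-\nabla r'$ for time $r'$. They end at $\exp_{\tilde x}((r-r')\theta)$ and at $x'$, and these two points are $O(e^{CT}\la^{-1/5})$ apart. Applying $\exp_{\tilde x}^{-1}$, we get
\[
|\exp_{\tilde x}^{-1}x'-(r-r')\theta|\ls e^{CT}\la^{-1/5}.
\]
Since $|\exp_{\tilde x}^{-1}x'|\ge r_M$, the exceptional directions lie in two arcs of length $O(e^{CT}\la^{-1/5})$. They contribute $O(e^{CT}\la^{-1/5})$ to the integral.

On every other ray, $1-\cos\beta\gtrsim\la^{-2/5}$ on the support of $A'$. One integration by parts in $r$ then gives the bound $O(e^{CT}\la^{-1}\la^{4/5})$. Summing over $\gamma$, we obtain a total error $O(e^{CT}\la^{-1/5})=O(\la^{-1/10})$.
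\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. Aizenman and B. Simon. Brownian motion and Harnack inequality for Schr\"odinger operators. Comm. Pure Appl. Math. 35 (1982), 209--273.
\bibitem{An} D. V. Anosov. Geodesic flows on closed Riemannian manifolds of negative curvature. Proc. Steklov Inst. Math. 90 (1967).
\bibitem{Be} P. H. B\'erard. On the wave equation on a compact Riemannian manifold without conjugate points. Math. Z. 155 (1977), 249--276.
\bibitem{BHSS} M. Blair, X. Huang, Y. Sire and C. D. Sogge. Uniform Sobolev estimates on compact manifolds involving singular potentials. Rev. Mat. Iberoam. 38 (2022), 1239--1286.
\bibitem{BSS} M. Blair, Y. Sire and C. D. Sogge. Quasimode, eigenfunction and spectral projection bounds for Schr\"odinger operators on manifolds with critically singular potentials. J. Geom. Anal. 31 (2021), 6624--6661.
\bibitem{BBZ} J. Bourgain, N. Burq and M. Zworski. Control for Schr\"odinger operators on 2-tori: rough potentials. J. Eur. Math. Soc. 15 (2013), 1597--1628.
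\bibitem{BZ} N. Burq and M. Zworski. Geometric control in the presence of a black box. J. Amer. Math. Soc. 17 (2004), 443--471.
\bibitem{CG} Y. Canzani and J. Galkowski. Eigenfunction concentration via geodesic beams. J. Reine Angew. Math. 775 (2021), 197--257.
\bibitem{Du} T. Duyckaerts. A singular critical potential for the Schr\"odinger operator. Canad. Math. Bull. 50 (2007), 35--47.
\bibitem{DJ} S. Dyatlov and L. Jin. Semiclassical measures on hyperbolic surfaces have full support. Acta Math. 220 (2018), 297--339.
\bibitem{DJN} S. Dyatlov, L. Jin and S. Nonnenmacher. Control of eigenfunctions on surfaces of variable curvature. J. Amer. Math. Soc. 35 (2022), 361--465.
\bibitem{Eb} P. Eberlein. When is a geodesic flow of Anosov type? I. J. Differential Geom. 8 (1973), 437--463.
\bibitem{Ga} J. Galkowski. Defect measures of eigenfunctions with maximal $L^\infty$ growth. Ann. Inst. Fourier 69 (2019), 1757--1798.
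\bibitem{Ha} A. Haraux. S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire. J. Math. Pures Appl. 68 (1989), 457--465.
\bibitem{IJ} A. D. Ionescu and D. Jerison. On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials. Geom. Funct. Anal. 13 (2003), 1029--1081.
\bibitem{Jin} L. Jin. Control for Schr\"odinger equation on hyperbolic surfaces. Math. Res. Lett. 25 (2018), 1865--1877.
\bibitem{KN} C. E. Kenig and N. Nadirashvili. A counterexample in unique continuation. Math. Res. Lett. 7 (2000), 625--630.
\bibitem{Kl} W. Klingenberg. Riemannian manifolds with geodesic flow of Anosov type. Ann. of Math. 99 (1974), 1--13.
\bibitem{KT} H. Koch and D. Tataru. Carleman estimates and absence of embedded eigenvalues. Comm. Math. Phys. 267 (2006), 419--449.
\bibitem{Mi} L. Miller. Resolvent conditions for the control of unitary groups and their approximations. J. Spectr. Theory 2 (2012), 1--55.
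\bibitem{Sa} E. T. Sawyer. Unique continuation for Schr\"odinger operators in dimension three or less. Ann. Inst. Fourier 34 (1984), 189--200.
\bibitem{Sc} R. Schubert. Semiclassical behaviour of expectation values in time evolved Lagrangian states for large times. Comm. Math. Phys. 256 (2005), 239--254.
\bibitem{SV} P. Stollmann and J. Voigt. Perturbation of Dirichlet forms by measures. Potential Anal. 5 (1996), 109--138.
\bibitem{Wa} G. N. Watson. A Treatise on the Theory of Bessel Functions, second edition. Cambridge University Press, 1944.
\bibitem{WZZ1} J. Wu, T. Zhang and R. Zhou. Robust observability for Schr\"odinger equations with rough potentials on 2D compact hyperbolic surfaces. arXiv:2607.07017.
\bibitem{WZZ2} J. Wu, T. Zhang and R. Zhou. Robust observability for Schr\"odinger equations with singular potentials on 2D compact hyperbolic surfaces. arXiv:2610.34287.
\end{thebibliography}
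\end{document}
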